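\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Apt}{\mathscr{A}}
\newcommand{\Bld}{\mathscr{B}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\shape}{\operatorname{shape}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\inv}{\operatorname{inv}}

\theoremstyle{plain}
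\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{remark}{Remark}

\title{The universal unramified module and the face rings of Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over a local field of residue characteristic $p$, and let $K$ be a special maximal compact subgroup. A question going back to X. Lazarus asks whether the universal unramified module $\ZZ[G/K]$ is flat over the spherical Hecke algebra. We prove that after inverting $p$ it is free, for every split group with connected center, and that for an arbitrary reductive group it is then free over a parameter subring. If $p$ is not inverted, flatness can fail, for every $p$: for $\GL_n(\QQ_p)$ it holds if and only if $n\leq p+1$. The freeness theorem is proved by A. Garsia's method of transferring bases. When the invariants of the pro-$p$ radical of a parahoric subgroup are filtered by dominance order, the associated graded module is built from face rings of Tits buildings.
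\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a nonarchimedean local field $F$ of residue characteristic $p$, and let $K\subset G$ be a special maximal compact subgroup. The basic case is $G=\GL_n(\QQ_p)$ and $K=\GL_n(\ZZ_p)$, where $G/K$ is the set of lattices in $\QQ_p^n$. The permutation module $\cM:=\ZZ[G/K]$ carries commuting actions of $G$ and of the {\em spherical Hecke algebra} $\cH:=\End_G(\cM)$, which is a commutative ring. For a homomorphism $\chi:\cH\to R$ of commutative rings, the representation
\[
\cM_\chi:=\cM\otimes_{\cH,\chi}R
\]
maps onto every representation over $R$ generated by a $K$-fixed vector with Hecke eigenvalues $\chi$. For this reason $\cM$ is called the {\em universal unramified module}. One would like to understand $\cM_\chi$ in positive characteristic by deforming $\chi$ to characteristic zero, and so one asks: {\em do the $\cM_\chi$ form a flat family?}

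The ring $\cH$ has a basis indexed by a monoid $\Lambda^+$ of dominant vectors (notation is fixed in Section~\ref{sec:background}). We call $\Lambda^+$ {\em free} if it is isomorphic to some $\NN^r\times\ZZ^s$. This holds for every split group whose center is a torus, for instance $\GL_n$, $\operatorname{GSp}_{2n}$, and the split adjoint groups. Some such hypothesis is needed even over $\CC$. For $\operatorname{SL}_3$, the Iwahori invariants of $\cM\otimes\CC$ are isomorphic to a Laurent polynomial ring, viewed as a module over its singular subring of Weyl group invariants, and this module is not flat.

\begin{question}\label{q:flat}
Suppose that $\Lambda^+$ is free. Is $\cM_\chi$ flat over $R$ whenever $p$ is invertible in $R$, with the invariants of every open pro-$p$ subgroup free of finite rank? Is $\cM_\chi$ flat over $R$ for every $R$?
\end{question}

The case of $\GL_2$ goes back to J.-P. Serre \cite{serre}, and complex coefficients were studied by S. Kato \cite{kato}. X. Lazarus \cite{lazarus} took up coefficients of characteristic $\ell\neq p$, treated banal $\ell$, and conjectured that flatness holds without the banality assumption. J. Bella\"iche and A. Otwinowska \cite{BO} answered both parts of Question~\ref{q:flat} affirmatively for $\GL_3$. Using Whittaker models, G. Moss \cite{moss} proved Lazarus's conjecture for $\GL_n$ over a $p$-adic field, with coefficients in algebras over the Witt vectors of $\overline{\FF}_\ell$, $\ell\neq 2,p$. At the prime $p$, E. Gro{\ss}e-Kl\"onne \cite{GK} gave a sufficient criterion for freeness for split groups with connected center, and used it to construct $p$-adic integral structures. He allows a nontrivial representation of $K$, and verifies the criterion when $F=\QQ_p$ and the highest weight lies in the closed bottom $p$-alcove. For $\GL_n$ and the trivial weight, this is the condition $n\leq p+1$.

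To our knowledge, the first part of Question~\ref{q:flat} has remained open for general reductive groups, and the second has remained open even for $\GL_n(\QQ_p)$. We show that the second part has a negative answer for every prime, and that the first has a positive answer for every group. For $\GL_n(\QQ_p)$, let $T_j\in\cH$ send a lattice $L$ to the sum of the lattices $L'$ with $pL\subset L'\subset L$ and $[L:L']=p^j$. Then $\cH=\ZZ[T_1,\dots,T_{n-1},T_n^{\pm1}]$.

\begin{theorem}[Negative result]\label{thm:negative}
Let $G=\GL_n(\QQ_p)$ and $K=\GL_n(\ZZ_p)$, with $n\geq p+2$. The Koszul complex of $T_1,\dots,T_{p+1}$ on $\cM\otimes\FF_p$ has nonzero homology in a positive degree. Consequently $\cM\otimes\FF_p$ is not flat over $\cH\otimes\FF_p$, and $\cM$ is not flat over $\cH$.
\end{theorem}

For any $G$, the ring $\cH$ is finite over a {\em parameter subring} $\ZZ[\Theta]$, defined in Section~\ref{sec:parameters}. It equals $\cH$ when $\Lambda^+$ is free.

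\begin{theorem}[Positive result]\label{thm:positive}
For every $G$ and $K$, the module $\cM[1/p]$ is free over $\ZZ[1/p][\Theta]$, and $\cM[1/p]^U$ is free of finite rank for every open pro-$p$ subgroup $U\subset G$. In particular, if $\Lambda^+$ is free and $p$ is invertible in $R$, then $\cM_\chi$ is a free $R$-module and $\cM_\chi^U$ is a free $R$-module of finite rank.
\end{theorem}

There is no restriction on the characteristic of $F$, on the size of its residue field, or on the primes $\ell\neq p$. Together with the case treated by Gro{\ss}e-Kl\"onne, the two theorems give the complete answer for $\GL_n(\QQ_p)$.

\begin{cor}\label{cor:sharp}
The module $\ZZ[\GL_n(\QQ_p)/\GL_n(\ZZ_p)]$ is flat over its Hecke algebra if and only if $n\leq p+1$.
\end{cor}

We also obtain the application that motivated Lazarus's conjecture. For general linear groups it appears in \cite{BO,moss}.

\begin{cor}\label{cor:JH}
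Suppose $G$ is split, its center is a torus, and $K$ is hyperspecial. Let $\Pi$ be an unramified principal series representation of $G$ over an algebraically closed field of characteristic different from $p$, and let $\chi$ be the character by which $\cH$ acts on the line $\Pi^K$. Then $\cM_\chi$ and $\Pi$ have the same irreducible subquotients, with the same multiplicities.
\end{cor}

The proof of Theorem~\ref{thm:positive} uses a method of A. Garsia \cite{garsia,garsia-stanton}, in the form given to it by B. Blum-Smith and S. Marques \cite{BSM}. They filter the face ring of a boolean complex by {\em shape}, with respect to dominance order, and identify the associated graded ring with the face ring of the barycentric subdivision. They then find a basis of the latter from an arrangement of subspaces in the span of the facets, and transfer it back. We do the same with $\cM$, taking the shape of a point of $G/K$ to be its vector distance from a base point $x$ of the Bruhat--Tits building.

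Filtrations of $\cM$ by distance are already used in \cite{BO,GK}. But the associated graded module of $\cM$ itself is not free in general, as Theorem~\ref{thm:negative} shows. What is new here is to pass first to the invariants of the pro-$p$ radical $G_x^+$ of the parahoric subgroup at $x$. The associated graded module is then a sum of face rings of finite spherical buildings, with some polynomial variables adjoined, and the Hecke operators become the colorful parameters. So Garsia's criterion applies, over $\ZZ$. Once $p$ is inverted, these invariants, for all $x$ together, detect flatness of $\cM$.

For Theorem~\ref{thm:negative}, we let the Hecke operators act on the homology of the group of integral unitriangular matrices. When $n\geq p+2$ there is a class in degree $p$ whose weight, after a shift, lies in the interior of the permutohedron. The resulting strict dominance inequalities make $p+1$ Hecke operators vanish on it modulo $p$. A dimension count shows that flatness does not allow this in degree less than $p+1$.

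Section~\ref{sec:background} collects the background. Section~\ref{sec:shape} constructs the shape filtration and proves the transfer theorem, and Section~\ref{sec:garsia} applies Garsia's criterion to the invariants of $G_x^+$. Theorem~\ref{thm:negative} is proved in Section~\ref{sec:counterexample}. Theorem~\ref{thm:positive} and the corollaries are proved in Section~\ref{sec:positive}.

\section{Setup and background}\label{sec:background}

\subsection{Buildings, shapes, and Hecke operators}

Our references for Bruhat--Tits theory are \cite{BT,tits}. We list the facts we use in numbered paragraphs.

\begin{setup}[The building]\label{set:building}
Let $\Bld$ be the extended building of $G$, and fix an apartment $\Apt$. It is an affine space under a real vector space $V$. Let $\Phi\subset V^*$ be the set of nondivisible relative roots, with simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. A vector $\lambda\in V$ is {\em dominant} if all $\alpha_i(\lambda)\geq0$, and then we put $\supp\lambda:=\{i:\alpha_i(\lambda)>0\}$. Its stabilizer $W_\lambda$ is generated by the simple reflections $s_i$ with $i\notin\supp\lambda$. The {\em dominance order} on $V$ is defined by $\mu\trianglelefteq\lambda$ if $\lambda-\mu$ is a nonnegative real combination of positive coroots. If $\lambda$ is dominant, then $w\lambda\trianglelefteq\lambda$ for all $w\in W$.

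A point of $\Apt$ is {\em special} if for every $\alpha\in\Phi$ it lies on a wall parallel to $\ker\alpha$. The group $K$ is the stabilizer of a special point $o\in\Apt$, and we identify $G/K$ with the orbit $Y:=G\cdot o$. All points of $Y$ are special, and bounded subsets of $Y$ are finite. With $o$ as origin, the stabilizer of $\Apt$ in $G$ acts on $\Apt$ as $\Lambda\rtimes W$, where $\Lambda\subset V$ is a lattice on which the roots take rational values. We have $Y\cap\Apt=o+\Lambda$. The dominant elements of $\Lambda$ form the monoid $\Lambda^+$.
\end{setup}

\begin{setup}[The shape of a pair of points]
For $x,y\in\Bld$ there is a $g\in G$ such that $gx,gy\in\Apt$ and $gy-gx$ is dominant. The vector $gy-gx$ does not depend on $g$. It is usually called the vector distance; we denote it by $\shape(x,y)$.
\end{setup}

\begin{setup}[Retractions]\label{set:retraction}
For each closed alcove $C\subset\Apt$ there is a retraction $\rho_C:\Bld\to\Apt$. On every closed alcove of $\Bld$ it agrees with an element of $G$, and $\rho_C^{-1}(z)=\{z\}$ for all $z\in C$.
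\end{setup}

\begin{setup}[Affine root groups]\label{set:root-groups}
For each $\alpha\in\Phi$ there is a chain of compact subgroups of $G$, the affine root groups, indexed by the half-apartments of the form $\{z:\alpha(z-o)\geq c\}$. Each fixes its half-apartment pointwise, and they shrink to the identity as $c\to-\infty$. For a nonempty bounded set $\Omega\subset\Apt$, let $X_{\alpha,\Omega}$ be the largest one whose half-apartment contains $\Omega$. Let $X_\Omega$ be the group generated by all the $X_{\alpha,\Omega}$. By \cite[6.4.9, 7.1, 7.4.9]{BT}:
\begin{enumerate}
\item $X_\Omega$ acts transitively on the apartments containing $\Omega$.\label{item:transitive}
\item The reflection of $\Apt$ in any wall containing $\Omega$ is induced by an element of $X_\Omega$.\label{item:reflection}
\item $X_\Omega=X_\Omega^-X_\Omega^+X_\Omega^0$. Here $X_\Omega^{\pm}$ is the product of the $X_{\alpha,\Omega}$ with $\pm\alpha>0$, taken in any order, and $X_\Omega^0$ is the stabilizer of $\Apt$ in $X_\Omega$.\label{item:decomposition}
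\end{enumerate}
\end{setup}

\begin{setup}[Hecke operators]
For a commutative ring $R$, we view $\cM_R:=\cM\otimes R$ as the module of finitely supported functions $Y\to R$, with basis $\{\delta_y\}_{y\in Y}$. By the Cartan decomposition, $G$ is transitive on the pairs of points of $Y$ of a given shape. So $\cH$ has a $\ZZ$-basis consisting of the operators
\[
T_\mu:\delta_y\mapsto\sum_{\substack{y'\in Y\\ \shape(y,y')=\mu}}\delta_{y'},\qquad \mu\in\Lambda^+.
\]
These commute, by Satake's theorem; see \cite{cartier}.
\end{setup}

\begin{example}\label{ex:GLn}
For $G=\GL_n(\QQ_p)$, we identify $\Apt$ with $\RR^n$ so that $\lambda\in\ZZ^n$ corresponds to the lattice $L_\lambda:=p^\lambda\ZZ_p^n$, where $p^\lambda:=\operatorname{diag}(p^{\lambda_1},\dots,p^{\lambda_n})$. Dominant means weakly decreasing. If $L'\subset L$, then $\shape(L,L')$ is the partition giving the type of the finite group $L/L'$, and $\trianglelefteq$ is the usual dominance order. We have $T_j=T_{\omega_j}$, where $\omega_j:=(1^j,0^{n-j})$. The elementary matrices with $(a,b)$-entry in $p^m\ZZ_p$ form the affine root group of the half-apartment $\{\lambda_a-\lambda_b\leq m\}$.
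\end{example}

\subsection{The parameter subring}\label{sec:parameters}

Let $\Lambda_0\subset\Lambda$ be the subgroup on which all roots vanish. For $i=1,\dots,r$ choose $\omega_i\in\Lambda^+$ with $\supp\omega_i=\{i\}$, and put
\[
\Sigma:=\Lambda_0\oplus\NN\omega_1\oplus\dots\oplus\NN\omega_r\subset\Lambda^+.
\]
This monoid generates a subgroup of finite index in $\Lambda$. When $\Lambda^+$ is free, we choose the $\omega_i$ so that $\Sigma=\Lambda^+$.

For $\zeta\in\Lambda_0$, the operator $T_\zeta$ is induced by translation of $\Bld$ by $\zeta$. Hence the assignment
\[
\mu=\zeta+\sum_i m_i\omega_i\ \longmapsto\ \theta^\mu:=T_\zeta T_{\omega_1}^{m_1}\cdots T_{\omega_r}^{m_r}
\]
is multiplicative on $\Sigma$. We write $R[\Theta]$ for the monoid algebra of $\Sigma$ over $R$, acting on $\cM_R$ in this way. It is a polynomial ring over a Laurent polynomial ring. Corollary~\ref{cor:hecke} will show that $\ZZ[\Theta]$ embeds in $\cH$.

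\subsection{Parahoric subgroups and depth zero}

\begin{setup}[Reductive quotients]\label{set:parahoric}
For $x\in\Bld$, let $G_x$ be the parahoric subgroup at $x$ and $G_x^+$ its pro-$p$ radical. The quotient $\overline G_x:=G_x/G_x^+$ is the group of points of a connected reductive group over the residue field. Its Tits building is the poset of facets of $\Bld$ whose closure contains $x$. If $x\in\Apt$, its Weyl group is generated by the reflections in the walls through $x$.

For $x\in\Apt$ and $v\in V$, let $P_v\subset\overline G_x$ be the parabolic subgroup stabilizing the facet that contains $x+\varepsilon v$ for small $\varepsilon>0$. Then {\em $P_v$ is the image of the stabilizer of $x+v$ in $G_x$}. Indeed, that stabilizer fixes the segment from $x$ to $x+v$, so it maps into $P_v$. Conversely, $P_v$ is generated by the images of elements fixing $\Apt$ pointwise and of the affine root groups whose wall contains $x$ and whose half-apartment contains $x+\varepsilon v$. All of these fix $x+v$.
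\end{setup}

A smooth representation $\Pi$ of $G$ over $\ZZ[1/p]$ has {\em depth zero} if $\Pi=\sum_{x\in\Bld}\Pi^{G_x^+}$. For example, $\cM[1/p]$ has depth zero, because $G_y^+$ fixes $\delta_y$. We need the following part of the theory of Moy and Prasad, in its version over $\ZZ[1/p]$.

\begin{theorem}[{\cite[II.5]{vigneras}, \cite[Appendix A]{dat}, \cite[Theorem 3.1]{MS}}]\label{thm:depth-zero}
Every subquotient of a smooth representation of depth zero over $\ZZ[1/p]$ has depth zero.
\end{theorem}

\section{Filtering by shape; the transfer of bases}\label{sec:shape}

This section carries the constructions of \cite[Section~3]{BSM} over to $\cM$. The points of $Y$ take the place of the standard monomials.

\subsection{Filtering $\cM$ by shape}

The role of the straightening law is played by the triangle inequality for shapes and its case of equality. Both are known (compare \cite[4.4.4]{BT}). We give a proof because we need them for points that are not special.

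\begin{lemma}[Triangle inequality]\label{lem:triangle}
\begin{enumerate}
\item For all $x,y,y'\in\Bld$, we have $\shape(x,y')\trianglelefteq\shape(x,y)+\shape(y,y')$.
\item Let $x,y'\in\Apt$ with $y'-x=\lambda+\mu$, where $\lambda,\mu$ are dominant. Then $y=x+\lambda$ is the only point of $\Bld$ with $\shape(x,y)=\lambda$ and $\shape(y,y')=\mu$.\label{item:unique}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\rho_C$ be any retraction as in Setup~\ref{set:retraction}. A segment $[z,z']$ in $\Bld$ can be cut into finitely many pieces, each contained in a closed alcove, and $\rho$ preserves the shape of each piece. So $\rho(z')-\rho(z)$ is a convex combination of $W$-conjugates of $\shape(z,z')$. Therefore
\begin{equation}\label{eq:fold}
\rho(z')-\rho(z)\trianglelefteq\shape(z,z').
\end{equation}
For the first assertion, we may assume that $x,y'\in\Apt$ and that $y'-x$ is dominant. Now add the inequalities \eqref{eq:fold} for $(x,y)$ and $(y,y')$.

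In the second assertion, $x+\lambda$ has the required property. If $y$ also has it, then the same two inequalities sum to an equality, so each is an equality. Thus $\rho_C(y)=x+\lambda$ for every $C$. Taking $C$ to contain $x+\lambda$ gives $y=x+\lambda$.
\end{proof}

\begin{definition}[Shapes relative to a base point]
Fix $x\in\Bld$. For dominant $\lambda\in V$, let
\[
Y_\lambda:=\{y\in Y:\shape(x,y)=\lambda\}.
\]
This is a finite set, and we call $\lambda$ a {\em shape} if it is nonempty. A function supported on $Y_\lambda$ is {\em homogeneous of shape $\lambda$}. For $\mu\in\Lambda^+$, let
\[
\pi:Y_{\lambda+\mu}\to Y_\lambda
\]
send $y'$ to the unique $y$ with $\shape(x,y)=\lambda$ and $\shape(y,y')=\mu$.
\end{definition}

If $x,y'\in\Apt$ and $y'-x$ is dominant, then $\pi(y')=y'-\mu$. This shows that $\pi(y')$ lies in $Y$, that it lies in every apartment containing $x$ and $y'$, and that a composite of maps $\pi$ is again a map $\pi$. These maps commute with the stabilizer of $x$.

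\begin{observation}\label{obs:shapes}
The shapes are the dominant vectors in a finite union of cosets of $\Lambda$. This has two consequences.
\begin{enumerate}
\item Each shape dominates only finitely many shapes, since the dominant vectors below a given one form a bounded set.
\item There is a finite set of shapes, which we call {\em initial}, such that every shape is uniquely the sum of an initial shape and an element of $\Sigma$. To obtain it, take the shapes with $0\leq\alpha_i(\lambda)<\alpha_i(\omega_i)$ for all $i$, and choose one from each $\Lambda_0$-orbit.
\end{enumerate}
\end{observation}

\subsection{The transfer theorem}

Let $U$ be a subgroup of $G$ fixing $x$. The module $\cM_R^U$ is the direct sum, over all shapes $\lambda$, of the modules of functions $U\backslash Y_\lambda\to R$.

\begin{definition}[The associated graded module]
For $f$ homogeneous of shape $\lambda$ and $\mu\in\Sigma$, let $\gamma^\mu f:=f\circ\pi$, which is homogeneous of shape $\lambda+\mu$. This gives a second action of the monoid algebra of $\Sigma$ on the $R$-module $\cM_R^U$. When it acts in this way, we denote the algebra by $R[\Gamma]$ and the module by $\gr\cM_R^U$. We abbreviate $\gamma_i:=\gamma^{\omega_i}$.
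\end{definition}

The identity map $\gr\cM_R^U\to\cM_R^U$ is our Garsia transfer. It respects the two actions in the top shape: by Lemma~\ref{lem:triangle} and induction on the number of factors of $\theta^\mu$, if $f$ is homogeneous of shape $\lambda$, then
\begin{equation}\label{eq:top-shape}
\theta^\mu f-\gamma^\mu f\ \text{ is supported in shapes strictly dominated by }\lambda+\mu.
\end{equation}
The next statement and its proof follow the transfer theorem of \cite[Section~3.3]{BSM}, whose model is \cite[Theorem~6.1]{garsia}.

\begin{theorem}[Transfer of bases]\label{thm:transfer}
Let $B\subset\cM_R^U$ be a set of homogeneous elements. If $B$ generates $\gr\cM_R^U$ over $R[\Gamma]$, then it generates $\cM_R^U$ over $R[\Theta]$. If it is a basis of the former, then it is a basis of the latter.
\end{theorem}

\begin{proof}
Write a homogeneous element $h$ of shape $\lambda$ as $\sum c_{\mu,f}\gamma^\mu f$, with $f\in B$ and all terms of shape $\lambda$. By \eqref{eq:top-shape}, the difference $h-\sum c_{\mu,f}\theta^\mu f$ is supported in smaller shapes. Generation follows by induction, which Observation~\ref{obs:shapes} permits.

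Suppose that $\sum c_{\mu,f}\theta^\mu f=0$ is a nontrivial relation. Among the shapes of the $\gamma^\mu f$ with $c_{\mu,f}\neq0$, choose a maximal one. By \eqref{eq:top-shape}, the component of the relation in this shape is a nontrivial relation among the $\gamma^\mu f$.
\end{proof}

\begin{cor}\label{cor:hecke}
The map $\ZZ[\Theta]\to\cH$ makes $\cH$ a nonzero free module of finite rank. It is an isomorphism if $\Sigma=\Lambda^+$.
\end{cor}

\begin{proof}
Take $x=o$ and $U=K$. The map $T\mapsto T\delta_o$ identifies $\cH$ with $\cM^K$. Each $Y_\lambda$ is a single $K$-orbit, so $\gr\cM^K$ is the monoid algebra of $\Lambda^+$, which is free over $\ZZ[\Gamma]$ on the initial shapes. Apply Theorem~\ref{thm:transfer}. If $\Sigma=\Lambda^+$, we can take $0$ as the only initial shape.
\end{proof}

\subsection{The fibers of $\pi$}

All of our constructions are $G$-equivariant. So, in studying a point $y\in Y_\lambda$, we may assume that $x$ and $y=x+\lambda$ lie in $\Apt$.

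\begin{lemma}\label{lem:fibers}
In this situation, let $\Omega:=\{x,y\}$ and $\mu\in\Lambda^+$. The fiber of $\pi:Y_{\lambda+\mu}\to Y_\lambda$ over $y$ is $X_\Omega\cdot(y+\mu)$. If $\supp\mu\subset\supp\lambda$, it also equals
\[
\Big(\prod_{\alpha(\mu)<0}X_{\alpha,\Omega}\Big)\cdot(y+\mu).
\]
\end{lemma}

\begin{proof}
The fiber contains $y+\mu$ and is stable under $X_\Omega$. Let $y'$ be any point of it. An apartment containing $x$ and $y'$ contains $y$, so by Setup~\ref{set:root-groups}(\ref{item:transitive}) we can move $y'$ into $\Apt$ by an element of $X_\Omega$. Then $y'=x+w(\lambda+\mu)$ for some $w\in W$. Lemma~\ref{lem:triangle}(\ref{item:unique}) gives $y=x+w\lambda$, so $w\in W_\lambda$ and $y'=y+w\mu$. If $\alpha(\lambda)=0$, then the hyperplane through $y$ parallel to $\ker\alpha$ contains $x$, and it is a wall because $y$ is special. By Setup~\ref{set:root-groups}(\ref{item:reflection}), it follows that $y+w\mu\in X_\Omega\cdot(y+\mu)$.

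For the second statement, use Setup~\ref{set:root-groups}(\ref{item:decomposition}). The group $X_\Omega^0$ fixes $y$ and acts on $\Apt$ with linear part in $W_\lambda$, which now fixes $\mu$. The groups $X_{\alpha,\Omega}$ with $\alpha(\mu)\geq0$ also fix $y+\mu$. Order the factors of $X_\Omega^-$ so that those with $\alpha(\mu)<0$ come first.
\end{proof}

\begin{prop}\label{prop:finite}
For every compact open subgroup $U\subset G$, the $\ZZ[\Theta]$-module $\cM^U$ is finitely generated.
\end{prop}

\begin{proof}
Since $\ZZ[\Theta]$ is noetherian, we may shrink $U$ and assume that it is normal in $K$. Take $x=o$. Apply Lemma~\ref{lem:fibers} to $y=o+\lambda$ and $\mu=\omega_i$. A root with $\alpha(\omega_i)<0$ satisfies $\alpha(\lambda)\leq-\alpha_i(\lambda)$. So there is a constant $c>0$, depending only on $U$, such that $X_{\alpha,\Omega}\subset U$ for all these roots once $\alpha_i(\lambda)\geq c$.

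For such $\lambda$, the fiber of $\pi:Y_{\lambda+\omega_i}\to Y_\lambda$ over $y$ lies in one $U$-orbit. The same holds for all fibers, because $K$ is transitive on $Y_\lambda$ and normalizes $U$. Hence $U\backslash Y_{\lambda+\omega_i}\to U\backslash Y_\lambda$ is bijective. It follows that $\gr\cM^U$ is generated by its components with $\alpha_i(\lambda)<c+\alpha_i(\omega_i)$ for all $i$. There are finitely many such $\lambda$ modulo $\Lambda_0$, so Theorem~\ref{thm:transfer} finishes the proof.
\end{proof}

\section{Garsia's criterion and the invariants of $G_x^+$}\label{sec:garsia}

Let $\Delta$ be a finite spherical building whose vertices are labeled by a set $J$. For $S\subset J$, let $M_S$ be the group of integer-valued functions on the chambers of $\Delta$ that depend only on the face with label set $S$. In the language of \cite[Section~4]{BSM}, it is the span of the {\em facet vectors} of the faces with label set $S$, the facet vector of a face being the indicator function of the chambers containing it. We have $M_S\subset M_{S'}$ for $S\subset S'$. Put
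\[
\ZZ[\Delta]:=\bigoplus_{m\in\NN^J}M_{\{j\,:\,m_j>0\}},
\]
and let $\gamma_j$ act by the inclusion of the summand indexed by $m$ into the summand indexed by $m+\bfe_j$. This is the face ring of $\Delta$, regarded as a module over its colorful parameters.

Garsia's criterion says that such a module is free when the $M_S$ have compatible bases. For buildings, such bases come from Bj\"orner's shelling \cite{bjorner}; see also \cite{garsia-stanton}. We recall the argument to make clear that it works over $\ZZ$.

\begin{lemma}\label{lem:building-free}
The module $\ZZ[\Delta]$ is free over $\ZZ[\gamma_j:j\in J]$, with a homogeneous basis indexed by the chambers.
\end{lemma}

\begin{proof}
Fix a chamber $c_0$. For a chamber $c$, let $\Des(c)\subset J$ be the right descent set of the Weyl distance from $c_0$ to $c$. Let $f_c$ be the facet vector of the face of $c$ with label set $\Des(c)$.

Among the chambers containing a given face, exactly one is closest to $c_0$; call it the {\em gate} of the face. A chamber $c$ is the gate of its face with label set $S$ if and only if $\Des(c)\subset S$. So the faces with label set $S$ correspond bijectively to the chambers with $\Des(c)\subset S$. For such a chamber, $f_c$ is the facet vector of the corresponding face, plus facet vectors of faces with label set $S$ whose gates are strictly farther from $c_0$. By unitriangularity, $\{f_c:\Des(c)\subset S\}$ is a $\ZZ$-basis of $M_S$.

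This holds for every $S$. Hence the $f_c$, placed in the degrees $\sum_{j\in\Des(c)}\bfe_j$, form a basis of $\ZZ[\Delta]$.
\end{proof}

\begin{theorem}\label{thm:parahoric-free}
For every $x\in\Bld$, the module $\cM^{G_x^+}$ is free of finite rank over $\ZZ[\Theta]$.
\end{theorem}

\begin{proof}
We use $x$ as the base point. For an initial shape $\lambda$ and a $G_x$-orbit $\mathcal O\subset Y_\lambda$, let $\mathcal O_\mu\subset Y_{\lambda+\mu}$ be the preimage of $\mathcal O$ under $\pi$. By Observation~\ref{obs:shapes}, $\gr\cM^{G_x^+}$ is the direct sum, over the finitely many pairs $(\lambda,\mathcal O)$, of the $\ZZ[\Gamma]$-submodules
\begin{equation}\label{eq:piece}
\bigoplus_{\mu\in\Sigma}\ZZ[G_x^+\backslash\mathcal O_\mu].
\end{equation}
Here $\ZZ[-]$ denotes functions on a finite set. By Theorem~\ref{thm:transfer}, it is enough to find a finite homogeneous basis for each of these.

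We may assume that $x\in\Apt$ and $y:=x+\lambda\in\mathcal O$. Since $X_{\{x,y\}}\subset G_x$, Lemma~\ref{lem:fibers} shows that $\mathcal O_\mu$ is the $G_x$-orbit of $y+\mu$. Setup~\ref{set:parahoric} then gives
\[
G_x^+\backslash\mathcal O_\mu=\overline G_x/P_{\lambda+\mu},
\]
and the maps $\pi$ become the natural projections between these coset spaces. Decomposing over the points of $\overline G_x/P_\lambda$, we see that \eqref{eq:piece} is a finite direct sum of copies of $\bigoplus_{\mu\in\Sigma}\ZZ[P_\lambda/P_{\lambda+\mu}]$.

Let $J:=\{1,\dots,r\}\setminus\supp\lambda$. The Weyl group of $P_{\lambda+\mu}$ is generated by the reflections in the walls containing both $x$ and $y+\mu$. Since $y+\mu$ is special, this is all of $W_{\lambda+\mu}$, which is generated by the $s_j$ with $j\in J\setminus\supp\mu$. Moreover, all the $P_{\lambda+\mu}$ contain the Borel subgroup $P_{\omega_1+\dots+\omega_r}$. So the Levi quotient of $P_\lambda$ has a Tits building $\Delta$ labeled by $J$, and $P_\lambda/P_{\lambda+\mu}$ is the set of faces of $\Delta$ with label set $J\cap\supp\mu$. Therefore
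\[
\bigoplus_{\mu\in\Sigma}\ZZ[P_\lambda/P_{\lambda+\mu}]\;\cong\;\ZZ[\Delta]\otimes\ZZ[\gamma_i:i\notin J]\otimes\ZZ[\Lambda_0]
\]
as graded $\ZZ[\Gamma]$-modules. Lemma~\ref{lem:building-free} supplies the basis.
\end{proof}

\begin{example}
For $\operatorname{PGL}_2(\QQ_p)$, the set $Y$ consists of the vertices of a $(p+1)$-regular tree. With $x=o$, the shape of a vertex is its distance from $o$. The Hecke operator sends a vertex to the sum of all its neighbors, and $\gamma_1$ keeps only the neighbors farther from $o$. The group $G_o^+$ has $p+1$ orbits on each sphere of positive radius, so $\gr\cM^{G_o^+}$ is the face ring of $p+1$ points. The resulting basis consists of $\delta_o$ and the $\delta_y$ for all neighbors $y$ of $o$ but one.

For $\GL_n(\QQ_p)$ and $x=o$, we get the face ring of the complex of flags in $\FF_p^n$, with a Laurent variable adjoined. Thus Theorem~\ref{thm:parahoric-free} is an analogue of the Garsia--Stanton basis theorem for a polynomial ring over the symmetric polynomials, with flags of subspaces in place of flags of subsets.
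\end{example}

\section{The counterexample}\label{sec:counterexample}

Throughout this section, $G=\GL_n(\QQ_p)$ and $\kk=\FF_p$, with the notation of Example~\ref{ex:GLn}. We first reduce Theorem~\ref{thm:negative} to a statement about finitely many linear operators on the cohomology of the unitriangular group. We then construct the class that proves this statement.

\subsection{Hecke operators on the cohomology of the unitriangular group}

Let $N\subset\GL_n(\ZZ)$ be the group of upper unitriangular matrices, regarded as a discrete group. It is the fundamental group of a compact aspherical manifold, so its integral homology is finitely generated. Put $V^d:=H^d(N;\kk)$.

For $\lambda\in\ZZ^n$, let $N_\lambda:=p^\lambda Np^{-\lambda}$. This is the group of upper unitriangular matrices whose $(a,b)$-entry lies in $p^{\lambda_a-\lambda_b}\ZZ$. If $\lambda$ is dominant, then $N_\lambda$ is the stabilizer of $L_\lambda$ in $N$, and we let $O_\lambda\cong N/N_\lambda$ be the orbit of $L_\lambda$. These finite orbits are pairwise distinct, by the Iwasawa decomposition. For $I\subset[n]$, let $\bfe_I\in\ZZ^n$ be the indicator vector of $I$.

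\begin{definition}\label{def:tI}
Let $t_I\in\End(V^d)$ be the composite
\[
H^d(N;\kk)\xrightarrow{\ \mathrm{res}\ }H^d(N\cap N_{\bfe_I};\kk)\xrightarrow{\ \mathrm{cores}\ }H^d(N_{\bfe_I};\kk)\cong H^d(N;\kk),
\]
where the last map comes from conjugation by $p^{\bfe_I}$. With $z=(z_1,\dots,z_n)$ a list of indeterminates, put
\[
\bfT_j:=\sum_{|I|=j}t_I\otimes z^{\bfe_I}\in\End(V^d)\otimes\kk[z].
\]
\end{definition}

Shapiro's lemma and conjugation by $p^\lambda$ identify $H^d(N;\kk[O_\lambda])$ with $V^d$. We record $\lambda$ by writing this space as $V^d\otimes z^\lambda$.

\begin{lemma}\label{lem:symbol}
If $\lambda$ is strictly decreasing, then $T_j$ maps $\kk[O_\lambda]$ into $\bigoplus_{|I|=j}\kk[O_{\lambda+\bfe_I}]$, and the induced map on $H^d(N;-)$ is given by $\bfT_j$. The operators $\bfT_j$ commute.
\end{lemma}

\begin{proof}
Each $N$-orbit of subspaces of $\FF_p^n$ contains exactly one coordinate subspace. Hence the lattices occurring in $T_j\delta_{L_\lambda}$ form the $N_\lambda$-orbits of the $L_{\lambda+\bfe_I}$ with $|I|=j$, and each $\lambda+\bfe_I$ is dominant. The component of $T_j$ indexed by $I$ is therefore
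\[
\kk[N/N_\lambda]\to\kk[N/(N_\lambda\cap N_{\lambda+\bfe_I})]\to\kk[N/N_{\lambda+\bfe_I}],
\]
pullback followed by summation over fibers. On cohomology, these maps induce restriction and corestriction. Conjugating by $p^\lambda$ turns their composite into $t_I$. For the last statement, apply $T_iT_j=T_jT_i$ to an orbit $O_\lambda$ with all $\lambda_a-\lambda_{a+1}\geq2$.
\end{proof}

We index Koszul complexes cohomologically in the rest of the paper. Thus the Koszul complex of $e$ commuting operators lives in degrees $0,\dots,e$, and its cohomology in degree $0$ is their common kernel.

\begin{observation}\label{obs:koszul}
Consider commuting operators on a finite-dimensional vector space, making it a module of finite length over a polynomial ring. Their common kernel is nonzero exactly when the origin lies in the support of this module. In particular, it is nonzero if the operators all vanish on some nonzero subquotient. If it is zero, then their Koszul complex is exact.
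\end{observation}

Let $\kk[z]_{<m}$ be the space of polynomials of degree less than $m$ in each variable.

\begin{lemma}\label{lem:rank}
Let $A$ be a matrix with entries in $\kk[z]_{<2}$, of rank $h$ over $\kk(z)$. On vectors with entries in $\kk[z]_{<m}$, the $\kk$-linear map defined by $A$ has rank between $hm^n$ and $h(m+1)^n$.
\end{lemma}

\begin{proof}
The map is injective on vectors supported on $h$ independent columns. This gives the lower bound. Projection to $h$ independent rows is injective on the image, whose entries lie in $\kk[z]_{<m+1}$. This gives the upper bound.
\end{proof}

\begin{prop}[An obstruction to flatness]\label{prop:obstruction}
Let $e\leq n-1$. Suppose that, for some $d<e$, the operators $\bfT_1,\dots,\bfT_e$ have a nonzero common kernel on $V^d\otimes\kk(z)$. Then the Koszul complex $\cK$ of $T_1,\dots,T_e$ on $\cM_\kk$ has nonzero cohomology in some degree less than $e$.
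\end{prop}

\begin{proof}
Take $d$ minimal. It suffices to show that the hypercohomology $\mathbb H^d(N;\cK)$ is nonzero, since a complex that is exact below degree $e$ has no hypercohomology below degree $e$.

Let $m$ be a positive integer, and choose $\lambda\in\ZZ^n$ with all $\lambda_a-\lambda_{a+1}>m+e$. For $0\leq s\leq e$, let
\[
C^s:=\Big(\bigoplus_{\mu\in\{0,\dots,m+s-1\}^n}\kk[O_{\lambda+\mu}]\Big)\otimes{\textstyle\bigwedge^s}\kk^e\ \subset\ \cM_\kk\otimes{\textstyle\bigwedge^s}\kk^e=\cK^s.
\]
By Lemma~\ref{lem:symbol}, $C$ is an $N$-stable subcomplex of $\cK$. Consider the spectral sequence
\[
E_1^{s,i}=H^i(N;C^s)\cong V^i\otimes\kk[z]_{<m+s}\otimes{\textstyle\bigwedge^s}\kk^e\ \Longrightarrow\ \mathbb H^{s+i}(N;C).
\]
Its first differential is the Koszul differential of $\bfT_1,\dots,\bfT_e$. By Lemma~\ref{lem:rank}, as $m\to\infty$ we have
\[
\dim_\kk E_2^{s,i}=h^{s,i}m^n+O(m^{n-1}),
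\]
where $h^{s,i}$ is the dimension over $\kk(z)$ of the $s$th Koszul cohomology of $V^i\otimes\kk(z)$.

By hypothesis $h^{0,d}\geq1$. By the minimality of $d$ and Observation~\ref{obs:koszul}, $h^{s,i}=0$ for $i<d$. No differential enters position $(0,d)$, and from the second page on, the differentials leaving it land in rows $i<d$. Their targets have total dimension $O(m^{n-1})$. So $E_\infty^{0,d}\neq0$ for large $m$, which means that the edge map $\mathbb H^d(N;C)\to H^d(N;C^0)$ is nonzero.

Finally, $C^0$ is spanned by a union of $N$-orbits in $Y$, so it is a direct summand of $\cK^0$ as an $N$-module. Hence the composite
\[
\mathbb H^d(N;C)\to H^d(N;C^0)\to H^d(N;\cK^0)
\]
is nonzero. It factors through $\mathbb H^d(N;\cK)$.
\end{proof}

\subsection{A class in degree $p$}

From now on, $n\geq p+2$. Let $E\subset N$ be the normal abelian subgroup of matrices whose off-diagonal entries vanish outside the positions $(a,b)$ with $a\leq2<b$. We identify it with the free abelian group on the corresponding matrix units $e_{ab}$, so that $H_p(E;\ZZ)=\bigwedge^pE$. Write
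\[
\iota:{\textstyle\bigwedge^p}E\to H_p(N;\ZZ)
\]
for the map induced by inclusion. Give $e_{ab}$ the weight $\bfe_a-\bfe_b$, and give a wedge product the sum of the weights of its factors. The element
\[
\tau:=e_{23}\wedge e_{24}\wedge\dots\wedge e_{2,p+1}\wedge e_{1,p+2}
\]
has weight
\[
\beta:=(1,\,p-1,\,\underbrace{-1,\dots,-1}_{p},\,0,\dots,0).
\]
For $p=2$, this reads $\tau=e_{23}\wedge e_{14}$.

\begin{lemma}\label{lem:functional}
There is a homomorphism $\phi:\iota(\bigwedge^pE)\to\FF_p$ such that $\phi(\iota\tau)\neq0$, and $\phi(\iota v)=0$ for every $v$ of weight different from $\beta$.
\end{lemma}

\begin{proof}
We compute the homology of each unitriangular group below on its nilmanifold, the quotient of the corresponding real group by the integral one. Let $\eta_{ab}$ be the entries of the left-invariant form $g^{-1}dg$, so that $d\eta_{ab}=-\sum_{a<c<b}\eta_{ac}\wedge\eta_{cb}$.

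First consider the unitriangular group of size $p+1$, with nilmanifold $\mathcal X$. The form $\psi:=\eta_{12}\wedge\dots\wedge\eta_{1,p+1}$ is closed. We claim that it has integral periods. Let $\mathcal X_0\subset\mathcal X$ be the submanifold, of codimension $p$, coming from the matrices with trivial first row. Let $\xi$ be a closed invariant form of degree $\dim\mathcal X_0$, and let $\kappa$ be the coefficient of $\bigwedge_{2\leq a<b}\eta_{ab}$ in $\xi$. Both manifolds have volume $1$ for their standard invariant volume forms. So, with suitable orientations,
\[
\int_{\mathcal X}\psi\wedge\xi=\kappa=\int_{\mathcal X_0}\xi.
\]
By Nomizu's theorem \cite{nomizu}, every real cohomology class of $\mathcal X$ is represented by an invariant form. Hence $\psi$ is Poincar\'e dual to $\mathcal X_0$, and the claim follows.

Now let $N'\subset N$ be the normal subgroup on which the $(1,2)$-entry vanishes. It contains $E$. The upper left corner of size $p+2$ of an element of $N'$ has the form $\left(\begin{smallmatrix}1_2&A\\0&D\end{smallmatrix}\right)$. For $(t,t')\in\ZZ^2$, sending this element to $\left(\begin{smallmatrix}1&(t,t')A\\0&D\end{smallmatrix}\right)$ defines a homomorphism to the unitriangular group of size $p+1$. The pullback of $\psi$ is
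\[
\bigwedge_{b=3}^{p+2}(t\,\eta_{1b}+t'\eta_{2b})=:\sum_{i=0}^p t^i(t')^{p-i}\psi_i.
\]
So this form is closed and has integral periods for all $t,t'\in\ZZ$. In particular all the $\psi_i$ are closed, and $\psi_0$ and $\psi_p$ have integral periods. Then $\sum_{i<p}t^i\psi_i$ has integral periods for every $t\in\ZZ$. Interpolating at $t=0,\dots,p-1$ shows that the periods of $\psi_1$ lie in $\ZZ_{(p)}$. Reducing them modulo $p$ gives a homomorphism $\phi:H_p(N';\ZZ)\to\FF_p$.

The quotient $N/N'$ is infinite cyclic, generated by the image of $u:=1+e_{12}$. Conjugation by $u$ pulls $\eta_{1b}$ back to $\eta_{1b}+\eta_{2b}$ and fixes $\eta_{2b}$. The form $\psi_1$ is a sum of $p$ terms, each obtained from $\psi_0$ by replacing one $\eta_{2b}$ with $\eta_{1b}$. Therefore
\[
u^*\psi_1=\psi_1+p\,\psi_0,
\]
and $\phi$ is $u$-invariant. By the Wang sequence, the kernel of $H_p(N';\ZZ)\to H_p(N;\ZZ)$ is $(u_*-1)H_p(N';\ZZ)$. So $\phi$ descends to the image of this map, which contains $\iota(\bigwedge^pE)$.

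On the torus of $E$, the forms $\eta_{1b},\eta_{2b}$ are dual to the basis $e_{1b},e_{2b}$. Thus $\psi_1$ has period $1$ on $\tau$, and period $0$ on every wedge product of weight different from $\beta$.
\end{proof}

\begin{remark}
For the Lie ring of strictly upper triangular integer matrices, it is known that $p$-torsion appears in homology from size $p+2$ on; see \cite{LV}. We need the group in place of the Lie ring, and a class explicit enough that the Hecke action on it can be computed.
\end{remark}

For $I\subset[n]$, put $\beta(I):=\sum_{i\in I}\beta_i$, and let $\inv(I)$ be the number of pairs $a<b$ with $a\notin I$ and $b\in I$. Comparing matrix entries gives $[N_{\bfe_I}:N\cap N_{\bfe_I}]=p^{\inv(I)}$.

\begin{lemma}[Strict dominance]\label{lem:strict}
If $1\leq|I|\leq p+1$, then $\inv(I)+\beta(I)\geq1$.
\end{lemma}

\begin{proof}
Let $j:=|I|$. We have $\inv(I)=\sum_{i\in I}i-(1+\dots+j)$, so
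\[
\inv(I)+\beta(I)=\sum_{i\in I}(i+\beta_i)-(1+\dots+j).
\]
The multiset of the numbers $i+\beta_i$ is obtained from $\{1,\dots,n\}$ by replacing $1$ with $2$ and $p+2$ with $p+1$. For $1\leq j\leq p+1$, its $j$ smallest members therefore have sum $(1+\dots+j)+1$.
\end{proof}

Let $t_I'$ be the endomorphism of $H_p(N;\ZZ)$ given by conjugation by $p^{\bfe_I}$, followed by the homology transfer from $N_{\bfe_I}$ to $N\cap N_{\bfe_I}$, followed by the map induced by inclusion into $N$. The same construction on $H_p(N;\kk)$ gives the transpose of $t_I$.

Let $Z_{\trianglerighteq}\subset\bigwedge^pE$ be spanned by the wedge products whose weight dominates $\beta$, and let $Z_{\triangleright}$ be spanned by those whose weight strictly dominates $\beta$.

\begin{lemma}\label{lem:scalar}
Let $1\leq|I|\leq p+1$ and $v\in Z_{\trianglerighteq}$. Then
\[
t_I'(\iota v)\in p^{\inv(I)+\beta(I)}\,\iota v+\iota(Z_{\triangleright}).
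\]
\end{lemma}

\begin{proof}
Let $E_I:=p^{\bfe_I}Ep^{-\bfe_I}$, a normal subgroup of $N_{\bfe_I}$. Its intersection with $N$ is $E_I\cap E$. We regard the $p$th homology of any lattice in $E\otimes\QQ$ as a subgroup of $\bigwedge^p(E\otimes\QQ)$. The transfer from a lattice to a sublattice is then multiplication by the index.

The double coset formula for the transfer now gives $t_I'(\iota v)=\iota v'$, where
\[
v':=[E_I:E_I\cap E]\sum_g g\cdot p^{\bfe_I}\cdot v\ \in\ {\textstyle\bigwedge^p}(E_I\cap E)\subset{\textstyle\bigwedge^p}E.
\]
Here matrices act by conjugation, and $g$ runs over coset representatives for $(N\cap N_{\bfe_I})E_I$ in $N_{\bfe_I}$. The number of terms, multiplied by $[E_I:E_I\cap E]$, equals $[N_{\bfe_I}:N\cap N_{\bfe_I}]=p^{\inv(I)}$.

Upper triangular matrices preserve $Z_{\trianglerighteq}\otimes\QQ$ and $Z_{\triangleright}\otimes\QQ$. On the quotient of these spaces, unitriangular matrices act trivially and $p^{\bfe_I}$ acts by $p^{\beta(I)}$. So $v'-p^{\inv(I)+\beta(I)}v$ lies in $Z_{\triangleright}\otimes\QQ$. By Lemma~\ref{lem:strict} it also lies in $\bigwedge^pE$. Since $Z_{\triangleright}$ is spanned by part of a basis of $\bigwedge^pE$, it lies in $Z_{\triangleright}$.
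\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Regard $\mathsf H:=H_p(N;\ZZ)$ as a module over the free ring on the operators $t_I'$ with $1\leq|I|\leq p+1$. Call the module $\FF_p$, with all these operators acting by zero, the {\em null module}. By Lemmas~\ref{lem:strict} and \ref{lem:scalar}, the group
\[
Q:=\iota(Z_{\trianglerighteq})\big/\big(p\,\iota(Z_{\trianglerighteq})+\iota(Z_{\triangleright})\big)
\]
is a subquotient of $\mathsf H$ on which all the operators vanish. It is nonzero, because the homomorphism $\phi$ of Lemma~\ref{lem:functional} induces a nonzero map $Q\to\FF_p$.

Since $\mathsf H$ is a finitely generated abelian group, we have $p^k\mathsf H\cap\iota(Z_{\trianglerighteq})\subset p\,\iota(Z_{\trianglerighteq})$ for large $k$. So $Q$ is a subquotient of the finite module $\mathsf H/p^k\mathsf H$. The latter has a filtration whose successive quotients $p^i\mathsf H/p^{i+1}\mathsf H$ are images of $\mathsf H/p\mathsf H$. Hence the null module is a composition factor of $\mathsf H/p\mathsf H$, which is a submodule of $H_p(N;\kk)$.

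Dualizing, $V^p$ has a nonzero subquotient on which all the $t_I$ with $1\leq|I|\leq p+1$ vanish. Thus $\bfT_1,\dots,\bfT_{p+1}$ vanish on a nonzero subquotient of $V^p\otimes\kk(z)$. By Observation~\ref{obs:koszul}, they have a nonzero common kernel. Proposition~\ref{prop:obstruction}, with $e=p+1$ and $d=p$, gives the first assertion of the theorem.

Since $p+1\leq n-1$, the elements $T_1,\dots,T_{p+1}$ form a regular sequence in $\cH\otimes\kk$. Their Koszul complex on a flat module would therefore have cohomology only in degree $p+1$. So $\cM_\kk$ is not flat over $\cH\otimes\kk$. As flatness is preserved by base change, $\cM$ is not flat over $\cH$.
\end{proof}

\section{The positive result}\label{sec:positive}

\subsection{Away from $p$}

We return to an arbitrary pair $(G,K)$. For an open pro-$p$ subgroup $U$, averaging over $U$ is a functorial projection onto the $U$-invariants of any smooth representation over $\ZZ[1/p]$. So taking $U$-invariants is exact, and it commutes with tensor products over $\ZZ[1/p][\Theta]$.

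\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Write $A:=\ZZ[1/p][\Theta]$ and $\cM':=\cM[1/p]$. Let $Q$ be any $A$-module, and consider the smooth representation
\[
\Pi:=\Tor_1^A(\cM',Q).
\]
Computing with a free resolution of $Q$, we see that $\Pi$ is a subquotient of a direct sum of copies of $\cM'$. It has depth zero, by Theorem~\ref{thm:depth-zero}. On the other hand, for every $x\in\Bld$ we have
\[
\Pi^{G_x^+}=\Tor_1^A\big(\cM^{G_x^+}[1/p],\,Q\big)=0,
\]
by Theorem~\ref{thm:parahoric-free}. Hence $\Pi=0$, and $\cM'$ is flat over $A$.

Let $U$ be an open pro-$p$ subgroup. Then $(\cM')^U$ is a direct summand of $\cM'$, so it is flat. It is finitely generated by Proposition~\ref{prop:finite}, so it is projective. By the Quillen--Suslin theorem, as extended by Swan \cite{swan}, finitely generated projective modules are free over any ring obtained from a principal ideal domain by adjoining finitely many polynomial and Laurent variables. Thus $(\cM')^U$ is free of finite rank, and so is each of its direct summands.

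Choose open pro-$p$ subgroups $U_1\supset U_2\supset\cdots$ forming a basis of neighborhoods of the identity. Then $\cM'$ is the union of the $(\cM')^{U_i}$, and each is a direct summand of the next, with free complement. So $\cM'$ is free.

If $\Lambda^+$ is free, then $A=\cH[1/p]$ by Corollary~\ref{cor:hecke}. The statements about $\cM_\chi$ follow by base change.
\end{proof}

The passage from freeness to Corollary~\ref{cor:JH} is a deformation argument of the kind used in \cite{lazarus,BO,moss}.

\begin{proof}[Proof of Corollary~\ref{cor:JH}]
Let $B$ be a Borel subgroup and $R:=\ZZ[1/p][\Lambda]$. Let $\widetilde\Pi$ be the representation induced from the universal unramified character $B\to R^\times$. Every unramified principal series over a field of characteristic different from $p$ is a specialization of $\widetilde\Pi$. For a compact open subgroup $U$, the module $\widetilde\Pi^U$ is free over $R$ on the set $B\backslash G/U$, compatibly with specialization. In particular, $\cH$ acts on $\widetilde\Pi^K$ by a character $\widetilde\chi:\cH\to R$.

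Let $U$ be open and pro-$p$, and let $T$ belong to the Hecke ring $\ZZ[U\backslash G/U]$. By Theorem~\ref{thm:positive}, $\cM_{\widetilde\chi}^U$ is free of finite rank over $R$. So $T$ has a characteristic polynomial on $\cM_{\widetilde\chi}^U$ as well as on $\widetilde\Pi^U$. By \cite{kato}, the specializations of $\cM_{\widetilde\chi}$ and $\widetilde\Pi$ are isomorphic at all complex points of $\operatorname{Spec}R$ outside a proper Zariski-closed set. Therefore the two characteristic polynomials are equal.

Now specialize to the given field. By the Brauer--Nesbitt theorem, the Hecke modules $\cM_\chi^U$ and $\Pi^U$ have the same semisimplification. This holds for every open pro-$p$ subgroup $U$. It proves the corollary, because the multiplicity of an irreducible representation $\sigma$ with $\sigma^U\neq0$ equals the multiplicity of the simple Hecke module $\sigma^U$ in the $U$-invariants.
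\end{proof}

\subsection{At $p$, in small rank}

It remains to check that the bound in Theorem~\ref{thm:negative} is sharp. The next proposition is in substance a special case of the results of Gro{\ss}e-Kl\"onne \cite{GK}. The idea of reducing to small complexes of representations of the unipotent radical is also his. We include a proof because it is short, given Sections~\ref{sec:shape} and \ref{sec:counterexample}.

We use two known facts about the group $N$. Let $\varphi_j$ be the endomorphism of its cohomology induced by $g\mapsto p^{\omega_j}gp^{-\omega_j}$.
\begin{itemize}
\item If $n\leq p+1$, then $H_*(N;\ZZ)$ has no $p$-torsion (Dwyer \cite{dwyer}).
\item The space $H^d(N;\QQ)$ has a basis of common eigenvectors of the $\varphi_j$, indexed by the permutations $w$ of length $d$. The eigenvalue of $\varphi_j$ is $p^{\langle\varrho-w\varrho,\,\omega_j\rangle}$, where $\varrho:=(n-1,\dots,1,0)$ (Nomizu \cite{nomizu}, Kostant \cite{kostant}). In particular, it is $1$ if $s_j$ does not occur in a reduced word for $w$.
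\end{itemize}

\begin{prop}\label{prop:small-rank}
If $G=\GL_n(\QQ_p)$ with $n\leq p+1$, then $\cM\otimes\ZZ_{(p)}$ is free over $\cH\otimes\ZZ_{(p)}$.
\end{prop}

\begin{proof}
Take the base point $x$ in the interior of an alcove. Since $x$ lies on no wall and the points of $Y$ are special, every shape is strictly decreasing. Let $y$ have initial shape $\lambda$. We may assume that $y=L_0$ and $x=-\lambda$. By Lemma~\ref{lem:fibers} and Example~\ref{ex:GLn}, the fiber of $Y_{\lambda+\mu}\to Y_\lambda$ over $y$ is the orbit of $L_\mu$ under the upper unitriangular matrices over $\ZZ_p$. Since $N$ is dense in that group, this orbit is $N/N_\mu$. Hence $\gr\cM$ is a direct sum of copies of
\[
\mathcal F:=\bigoplus_{\mu\in\NN\omega_1+\dots+\NN\omega_{n-1}}\ZZ[N/N_\mu],
\]
each tensored with $\ZZ[\Lambda_0]$. Here the $\gamma_j$ act by pullback. By Theorem~\ref{thm:transfer}, we need a homogeneous basis of $\mathcal F\otimes\ZZ_{(p)}$ over $\ZZ_{(p)}[\gamma_1,\dots,\gamma_{n-1}]$. The graded components of $\mathcal F$ are free abelian groups of finite rank, so it suffices to find such a basis over $\kk=\FF_p$ and lift it.

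A graded module of this kind is free if the Koszul complex of $\gamma_1,\dots,\gamma_{n-1}$ on it is exact except at the last term. Consider the component of this complex ending in $\kk[N/N_\mu]$. Put $S:=\supp\mu$, and write $\omega_{S'}:=\sum_{j\in S'}\omega_j$ for $S'\subset S$. The component splits, over the points of $N/N_{\mu-\omega_S}$, into copies of the complex $D$ with
\[
D^s:=\bigoplus_{S'\subset S,\ |S'|=s}\kk[N/N_{\omega_{S'}}],\qquad 0\leq s\leq|S|.
\]
We must show that $H^s(D)=0$ for $s<|S|$.

In the spectral sequence $H^d(N;D^s)\Rightarrow\mathbb H^{s+d}(N;D)$, row $d$ is the Koszul complex of the operators $\varphi_j$, $j\in S$, on $V^d$. By Dwyer's theorem, $V^d$ is the reduction of a stable $\ZZ_{(p)}$-lattice in $H^d(N;\QQ)$. So its systems of eigenvalues are the reductions of those listed above. If $d<|S|$, then a reduced word of length $d$ omits some $s_j$ with $j\in S$, so each system of eigenvalues contains a $1$. By Observation~\ref{obs:koszul}, row $d$ is then exact. It follows that $\mathbb H^s(N;D)=0$ for $s<|S|$.

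If $s$ is minimal with $H^s(D)\neq0$, then $\mathbb H^s(N;D)=H^s(D)^N$. This is nonzero, because $N$ acts on $D$ through a finite $p$-group. Hence $s=|S|$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For $n\geq p+2$, apply Theorem~\ref{thm:negative}. For $n\leq p+1$, note that each local ring of $\cH$ is a local ring of $\cH[1/p]$ or of $\cH\otimes\ZZ_{(p)}$. By Theorem~\ref{thm:positive} and Proposition~\ref{prop:small-rank}, the localization of $\cM$ at every prime of $\cH$ is free. So $\cM$ is flat.
\end{proof}

\begin{remark}
With coefficients of characteristic $p$, we have determined the exact range of flatness only for $\GL_n(\QQ_p)$. We do not know it for other groups, or for $\GL_n$ over other local fields.
\end{remark}

\end{document}
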